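\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\sm}{\setminus}

\title{Subdivisions of a clique of optimal order in $C_6$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Liu and Sharifzadeh proved that a $C_6$-free graph contains a subdivision of a clique whose order is linear in its average degree. We find the sharp threshold: for fixed $\ep>0$ and large $d$, average degree $d-\frac12+\ep$ forces a subdivision of $K_{d+1}$. For $C_{2k}$-free graphs with $k\ge3$, the threshold is $d-2+\frac k2+\ep$.

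We also show that average degree $d-1+\ep$ suffices in graphs of girth at least $7$, and that $7$ cannot be replaced by $6$. The best previous bound on the girth was $1000$, or $15$ if the minimum degree is at least $d$.
\end{abstract}

\section{Introduction}
We write $TK_\ell$ for a \emph{subdivision} of $K_\ell$, that is, a graph consisting of $\ell$ \emph{core} vertices joined in pairs by internally disjoint paths. Bollob\'as and Thomason~\cite{BT} and Koml\'os and Szemer\'edi~\cite{KS2} showed that average degree $d$ forces a $TK_\ell$ with $\ell=\Omega(\sqrt d)$. Complete bipartite graphs show that this is the right order. Much larger cliques appear once a short even cycle is forbidden.

\begin{theorem}[Balogh, Liu and Sharifzadeh~\cite{BLS}]\label{old}
For each $k\ge3$ there is a $c>0$ such that every $C_{2k}$-free graph of average degree $d$ contains a $TK_{\lfloor cd\rfloor}$.
\end{theorem}

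Liu and Montgomery~\cite{LM} extended this to $k=2$, proving a conjecture of Mader~\cite{M99}. Both proofs give a small constant $c$, while the obvious obstruction, a $d$-regular graph, only rules out $TK_{d+2}$.

Exact results have so far needed much larger girth. Mader showed that, in graphs whose girth is large in terms of $d$, a $TK_{d+1}$ is forced by minimum degree $d$~\cite{M98}, and even by average degree $d-1+\ep$~\cite{M01}. He asked in~\cite{M99} whether girth $5$ is enough for the first statement. K\"uhn and Osthus proved the first statement for girth $27$~\cite{KO3} and, when $d$ is large, for girth $15$~\cite{KO1}. They proved the second for girth $1000$ when $d$ is large~\cite{KO2}. Induced versions, for far larger girth, were recently found by Gir\~ao and Hunter~\cite{GH} and by Kuang and Wang~\cite{KW}.

We obtain an exact result when only $C_6$ is forbidden.

\begin{theorem}\label{mainc6}
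For every $\ep>0$ and every sufficiently large integer $d$, each $C_6$-free graph of average degree at least $d-\frac12+\ep$ contains a $TK_{d+1}$.
\end{theorem}

In particular, for $k=3$ and large $d$, one can replace $\lfloor cd\rfloor$ in Theorem~\ref{old} by $\lfloor d\rfloor+1$. Theorem~\ref{mainc6} is the case $k=3$ of part (i) of the following result.

\begin{theorem}\label{main}
For all $k\ge3$ and $\ep>0$ there is a $d_0$ such that, for every integer $d\ge d_0$, a $C_{2k}$-free graph $G$ contains a $TK_{d+1}$ under any one of the following conditions:
\begin{enumerate}[\rm(i)]
\item $d(G)\ge d-2+\frac k2+\ep$;
\item $G$ is triangle-free and $d(G)\ge d-1+\ep$;
\item $\de(G)\ge d$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{girth}
For every $\ep>0$ and every sufficiently large integer $d$, each graph of girth at least $7$ and average degree at least $d-1+\ep$ contains a $TK_{d+1}$.
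\end{cor}

These results are sharp: none of them holds with $\ep=0$, and Corollary~\ref{girth} fails for girth $6$. The examples are in Section~\ref{sec-cm}. For large $d$, Mader's question on minimum degree is now answered for girth at least $7$. We do not settle it for girth $5$ or $6$.

\medskip
\noindent\textbf{Notation:} A graph $H$ has $|H|$ vertices, average degree $d(H)$, minimum degree $\de(H)$ and maximum degree $\De(H)$. We write $\Gamma_H(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $x_+:=\max\{x,0\}$. A \emph{separation} of $H$ is a pair $(V_1,V_2)$ of sets covering $V(H)$ with no edge between $V_1\sm V_2$ and $V_2\sm V_1$. Its \emph{order} is $|V_1\cap V_2|$. A set $Z$ is \emph{linked} in $H$ if, however $Z$ is partitioned into pairs, the pairs can be joined by disjoint paths in $H$. Rounding is ignored where it plays no role.

\section{Preliminaries}
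From now on $k\ge3$ is fixed, $G$ is $C_{2k}$-free, and $d$ is large compared with all constants. Implicit constants may depend on the constants already chosen. We write $O_k$ and $\Omega_k$ when they depend only on $k$.

Naor and Verstra\"ete~\cite{NV} proved that a $C_{2k}$-free bipartite graph with parts of sizes $a\le b$ has at most $(2k-3)(z+a+b)$ edges. Here $z=(ab)^{(k+1)/2k}$ for odd $k$, and $z=a^{(k+2)/2k}b^{1/2}$ for even $k$. In both cases $z\le(ab)^{2/3}$. For $X,Y\subseteq V(G)$, let $e(X,Y)$ count the adjacent pairs in $X\times Y$. Taking a random bipartition of $V(G)$ gives
\begin{equation}\label{nv}
e(X,Y)\le 8k\big((|X||Y|)^{2/3}+|X|+|Y|\big).
\end{equation}

\begin{lemma}\label{sparse}
Let $\theta>0$ be a constant and $Y\subseteq V(G)$.
\begin{enumerate}[\rm(i)]
\item For $x\ge16k$, only $O_k(|Y|^2/x^3+|Y|/x)$ vertices have at least $x$ neighbors in $Y$.
\item A subgraph of average degree at least $\theta d$ has $\Omega_k((\theta d)^k)$ vertices.
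\item If $|Y|\le d^{5/2}$, there is a set $D_\theta(Y)$ of size $O(|Y|^2/d^3+|Y|/d)$ such that each vertex outside $D_\theta(Y)$ has fewer than $\theta d$ neighbors in $Y\cup D_\theta(Y)$.
\item Let $Q\subseteq G$ and $v\in V(Q)$. If all other vertices of $Q$ have degree at least $\theta d$ in $Q$, then $\Omega(d^2\deg_Q(v))$ vertices are within distance $3$ of $v$ in $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from~\eqref{nv}, and (ii) from the bound of~\cite{NV}. For (iii), start with $D=\emptyset$ and keep adding to $D$ any new vertex with at least $\theta d$ neighbors in $Y\cup D$. While $|D|\le|Y|$, part (i) gives $|D|=O(|Y|^2/d^3+|Y|/d)=o(|Y|)$. So the process stops within this bound.

For (iv), let $V_i$ be the set of vertices at distance $i$ from $v$ in $Q$. For $1\le i\le k-1$, the graphs $Q[V_i]$ and $Q[V_i,V_{i+1}]$ have average degree $O(k)$; see Lemma~2.2 and Claim~3.1 of Pikhurko~\cite{Pi}. Summing degrees over $V_1$ and over $V_2$ gives $|V_2|=\Omega(d|V_1|)$ and $|V_3|=\Omega(d|V_2|)$.
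\end{proof}

Note that $|D_\theta(Y)|=O(|Y|/\sqrt d)$ always, and that $|D_\theta(Y)|=O(d)$ when $|Y|=O(d^2)$. We shall use the following three results.

\begin{theorem}[Koml\'os and Szemer\'edi~\cite{KS1,KS2}]\label{ks}
There is an absolute $\ep_1>0$ such that, for all $a>0$, every graph $Q$ has a subgraph $H$ with $\de(H)\ge d(Q)/4$ in which $|\Gamma_H(X)|\ge\ep_1|X|/\log^2(15|X|/a)$ whenever $a/2\le|X|\le|H|/2$.
\end{theorem}

\begin{theorem}[Haxell~\cite{Ha}]\label{haxell}
Consider finitely many families of sets, all the sets having size at most $L$. Suppose that for every $p\ge1$, any $p$ of the families and any set $S$ of size at most $2Lp$, some member of one of these $p$ families is disjoint from $S$. Then one can choose pairwise disjoint sets, one from each family.
\end{theorem}

\begin{theorem}[Alon, Krivelevich and Sudakov~\cite{AKS}]\label{aks}
Let $2\le f\le\De^2$. A graph of maximum degree at most $\De$ in which each neighborhood spans at most $\De^2/f$ edges has chromatic number $O(\De/\log f)$.
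\end{theorem}

Very large graphs will be handled through clique minors.

\begin{lemma}\label{huge}
Let $H$ be a subgraph of a graph $F$ with $|H|\ge d^{10}$, and let $Z\subseteq V(F)$ with $|Z|\le3d^2$. Then $Z$ is linked in $F$, provided that
\begin{enumerate}[\rm(a)]
\item $H$ has no separation $(V_1,V_2)$ of order at most $|H|^{0.95}$ with $|V_1\sm V_2|,|V_2\sm V_1|\ge|H|/4$;
\item $F$ has no separation $(V_1,V_2)$ of order less than $|Z|$ with $Z\subseteq V_1$ and $|V(H)\sm V_1|\ge d^3/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Alon, Seymour and Thomas~\cite{AST}, an $m$-vertex graph with no $K_r$-minor has a separation of order at most $r^{3/2}m^{1/2}$ with $|V_1\sm V_2|,|V_2\sm V_1|\le2m/3$. So (a) gives a $K_{d^3}$-minor in $H$. Robertson and Seymour~\cite[(5.4)]{RS} proved that, given a clique minor of order at least $3|Z|/2$, the set $Z$ is linked unless some separation $(V_1,V_2)$ of order less than $|Z|$ has $Z\subseteq V_1$ and a branch set disjoint from $V_1$. In that case every branch set avoiding $V_1\cap V_2$ would be disjoint from $V_1$, contrary to (b).
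\end{proof}

\noindent\textbf{Solid graphs:} Put $s:=6d^2$. A component is \emph{large} if it has more than $d^{5/2}$ vertices. By Lemma~\ref{sparse}(ii), every component of a subgraph of $G$ with minimum degree $\Omega(d)$ is large. A graph $P$ is \emph{$r$-solid} if $P-S$ has at most one large component whenever $|S|\le r$, and \emph{solid} if it is $s$-solid.

Passing to an expander loses too much of the average degree for our purposes. Instead we cover almost all edges by solid graphs.

\begin{lemma}\label{decomp}
For every $\eta>0$ and all sufficiently small $\beta>0$ the following holds. Suppose that $|G|=n$, $\de(G)\ge d/3$ and $G$ has no $TK_{d+1}$. Then there are edge-disjoint subgraphs $P_1^+,\dots,P_t^+$ of maximum degree at most $3d$, covering all but $\eta n$ edges of $G$, and vertex-disjoint solid subgraphs $P_i\subseteq P_i^+$ with $\de(P_i)\ge\beta d$. Each $P_i^+$ arises from $P_i$ by adding a set $\Lambda_i$ of $O(d^2)$ vertices, each joined to at least $\beta d$ vertices of $P_i$.
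\end{lemma}

All our subdivisions are built in the same way. We choose $d+1$ core vertices and give each of them $d$ neighbors, called its \emph{terminals}, with all these vertices distinct. We pair up the terminals, one pair for each two cores, and join the pairs by disjoint paths avoiding the cores.

In Section~\ref{sec-link} we show how to join terminals in a solid graph. Section~\ref{sec-one} finds a $TK_{d+1}$ using a single solid graph, and Section~\ref{sec-red} proves Lemma~\ref{decomp}. Section~\ref{sec-many} treats the case in which the cores must use several of the graphs $P_i$. Theorem~\ref{main} is deduced in Section~\ref{sec-proof}, and Section~\ref{sec-cm} contains the examples.

\section{Linking in a solid graph}\label{sec-link}
The next lemma loses no terminal, which is what makes exact results possible. Its first step, where paths are discarded and rebuilt, is in the spirit of the rollback method of Dragani\'c, Krivelevich and Nenadov~\cite{DKN}. Its second step follows Buci\'c and Montgomery~\cite{BM} in combining sublinear expansion with a hypergraph matching theorem.

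\begin{lemma}\label{link}
Let $\beta>0$, let $P\subseteq G$ be solid, and let $B\subseteq V(P)$ satisfy $\de(P[B])\ge\beta d$. Let $Z\subseteq W\subseteq V(G)\sm B$, where $|W|\le3d^2$ and each vertex of $Z$ has at least $\beta d$ neighbors in $B$. Then for any partition of $Z$ into pairs, the pairs can be joined by disjoint paths with all internal vertices in $V(P)\sm W$.
\end{lemma}
\begin{proof}
Form $F$ from $P-W$ by adding $Z$ and the edges between $Z$ and $B$. We show that $Z$ is linked in $F$.

\begin{claim}\label{menger}
If $A\subseteq B$ and $|A|>2|Z|$, then $F$ has $|Z|$ disjoint paths from $Z$ to $A$.
\end{claim}
\begin{proof}
Let $S\subseteq V(F)$ with $|S|<|Z|$. Put $S_0:=S\sm Z$, $D:=D_{\beta/2}(S_0)$ and $B':=B\sm(S_0\cup D)$. Then $|D|\le|S_0|$, so $A$ meets $B'$. Since $\de(P[B'])\ge\beta d/2$ and $P$ is solid, $B'$ lies in a single component of $P-W-S_0$. Also $|Z\sm S|>|S_0|\ge|D|$, so some vertex of $Z$ lies outside $S\cup D$, and it has a neighbor in $B'$. Thus $F-S$ has a path from $Z$ to $A$, and Menger's theorem applies.
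\end{proof}

Put $\theta:=\beta/16$. Theorem~\ref{ks} with $a=d$ gives $H\subseteq P[B]$ with $\de(H)\ge4\theta d$ and
\begin{equation}\label{expH}
|\Gamma_H(X)|\ge\ep_1|X|/\log^2|H|\qquad\text{for }d\le|X|\le|H|/2.
\end{equation}
If $|H|\ge d^{10}$, then \eqref{expH} and Claim~\ref{menger} give the hypotheses of Lemma~\ref{huge}, and we are done. So assume $|H|<d^{10}$.

\medskip
\noindent\textbf{Step 1: Moving the terminals into $H$.} For $U\subseteq V(H)$, let $\widehat U$ be the set of vertices of $H$ with at least $\theta d$ neighbors in $U$. Call $(U,\cP)$ \emph{admissible} if $\cP$ is a family of disjoint paths in $F-(V(H)\sm U)$ from $Z$ to $U\sm\widehat U$, and
\[
|U|\le|\cP|+|\widehat U|+|\widehat U\cap U|.
\]
The pair $(\emptyset,\emptyset)$ is admissible. If $|U|\le d^{5/2}$, then $|\widehat U|\le|U|/4$ by Lemma~\ref{sparse}(i), so admissibility forces $|U|\le2|Z|$. Choose an admissible pair with $|U|\le2|Z|$ and $|U|$ maximum. Then no admissible pair has first set of size $|U|+1$. Let $Y$ be the set of last vertices of the paths in $\cP$.

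Suppose that $v\in\widehat U\sm U$. Add $v$ to $U$, and discard the paths whose last vertex has just entered $\widehat U$. Then $|\cP|+|\widehat U|$ does not decrease and $|\widehat U\cap U|$ increases. The new pair is admissible, a contradiction. Hence $\widehat U\subseteq U$.

Suppose next that $|\cP|<|Z|$. Direct each edge of $F$ both ways, and delete the arcs with tail in $V(H)\sm U$. The sets that can be reached from $Z$ by disjoint directed paths are the independent sets of a matroid~\cite{Pe}. The set $Y$ is independent. By Claim~\ref{menger}, so is some subset of $V(H)\sm U$ of size $|Z|$. Hence $Y\cup\{y\}$ is independent for some $y\in V(H)\sm U$. Replace $\cP$ by paths ending in $Y\cup\{y\}$, add $y$ to $U$, and discard paths as before. Now $|\cP|+|\widehat U|$ has increased, again a contradiction. Hence $|\cP|=|Z|$.

\medskip
\noindent\textbf{Step 2: Joining the new ends.} It remains to join prescribed pairs in $Y$ by disjoint paths with interior in $H-U$. We apply Theorem~\ref{haxell} to the interiors of such paths, with $L:=\log^4d$.

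Take $p$ of the pairs and a set $S\subseteq V(H)$ with $|S|\le2Lp$. The set $D:=D_\theta(S)$ has size $O(Lp/\sqrt d)<p$, so one of the pairs, say $\{y,y'\}$, avoids it. Every vertex of $H$ outside $\widehat U\cup D$ has at least $2\theta d$ neighbors in $H':=H-(U\cup S\cup D)$. This applies to $y$, to $y'$ and to all vertices of $H'$.

By Lemma~\ref{sparse}(iv), each ball of radius $3$ in $H'$ has $\Omega(d^3)$ vertices. Only $O(d^2L)$ vertices were deleted from $H$. So by~\eqref{expH}, each further step multiplies the size of the ball by $1+\Omega(1/\log^2d)$, until it exceeds $|H|/2$. Thus $H'$ has diameter $O(\log^3d)$, and $y,y'$ are joined by a path with at most $L$ internal vertices, all in $H'$.
\end{proof}

\section{The case of one solid graph}\label{sec-one}
We first treat core vertices that have edges to spare.

\begin{lemma}\label{slack}
For every $\beta>0$ there is a $C$ with the following property. Let $P\subseteq G$ be solid, let $B\subseteq V(P)$ satisfy $\de(P[B])\ge\beta d$, and let $C\le x\le d$. If $Cd^3/x^2$ vertices of $G$ each have at least $d+x$ neighbors in $B$, then $G$ contains a $TK_{d+1}$.
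\end{lemma}
\begin{proof}
No implicit constant in this proof depends on $C$. Let $\cB$ be a set of $M:=Cd^3/x^2$ such vertices. For $v\in\cB$, fix a set $N_v\subseteq B$ of $d+x$ neighbors of $v$. Let $r(u)$ be the number of these sets containing $u$, and let $E_j$ count the pairs $(v,u)$ with $u\in N_v$ and $r(u)\ge j$.

Clearly $E_j\le2Md$. At most $E_j/j$ vertices have $r(u)\ge j$, so~\eqref{nv} gives $E_j=O(M^2/j^2+M)$ for $j\ge16k$. Put $J:=M/d\ge C$. Using the first bound for $j\le\sqrt J$ and the second otherwise,
\[
\sum_{v\in\cB}\sum_{u\in N_v}\min\{r(u),J\}=\sum_{j\le J}E_j=O\big(M^{3/2}d^{1/2}+M^2/d\big).
\]
Let $\cC$ be a random $2d$-subset of $\cB$. Given $v\in\cC$, a vertex $u\in N_v$ lies in $N_{v'}$ for another $v'\in\cC$ with probability at most $2\min\{r(u),J\}/J$. So we can fix $\cC$ for which the number of such pairs $(v,u)$ is
\[
O(d^2/M^2)\cdot\big(M^{3/2}d^{1/2}+M^2/d\big)=O(dx/\sqrt C+d).
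\]

Let $W_0:=\cC\cup\bigcup_{v\in\cC}N_v$ and $D:=D_{\beta/2}(W_0)$, so $|D|=O(d)$. From the sets $N_v$, $v\in\cC$, delete all vertices lying in two or more of them, and then all vertices of $\cC\cup D$. This makes $O(dx/\sqrt C+d)$ deletions, which is less than $(d-1)x$ if $C$ is large. So $d+1$ vertices of $\cC$ keep at least $d$ neighbors each. We take these as cores and terminals.

Every vertex of $B\sm D$ has at least $\beta d/2$ neighbors in $B\sm(W_0\cup D)$. So Lemma~\ref{link} joins the terminals, with $W$ the set of cores and terminals.
\end{proof}

If there are no edges to spare, a core needs room behind each of its terminals. In a graph $P$ with $\de(P)\ge\beta d$, call a neighbor $u$ of $v$ \emph{idle for $v$} if $|N_P(u)\sm N_P(v)|<\beta d/2$. Call $v$ \emph{free} if it has at least $d$ neighbors that are not idle for it.

\begin{lemma}\label{exact}
Let $\beta,\eta>0$, and let $P\subseteq G$ be solid with $\beta d\le\de(P)\le\De(P)\le3d$. If at least $\eta|P|$ vertices of $P$ are free, then $G$ contains a $TK_{d+1}$.
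\end{lemma}
\begin{proof}
For each free $v$, fix a set $N_v$ of $d$ neighbors that are not idle for $v$.

\medskip
\noindent\textbf{Stage 1: Making the sets $N_v$ disjoint.} Let $J$ be the graph on the free vertices in which $v,v'$ are adjacent if $N_v\cap N_{v'}\ne\emptyset$. Then $\De(J)\le3d^2$, and $|J|=\Omega(d^k)$ by Lemma~\ref{sparse}(ii). We claim that $J$ has an independent set of size $\Omega(d\log d)$. This is clear for $k\ge4$, so let $k=3$.

A triangle $vv'v''$ of $J$ gives a closed walk $vav'bv''cv$ in $P$, which cannot be a $6$-cycle. So either $v,v',v''$ have a common neighbor, or $a=v''$, or $b=v$, or $c=v'$. For fixed $v$, each case leaves $O(d^3)$ choices of $v',v''$. The claim now follows from Theorem~\ref{aks} with $f=\Omega(d)$.

As $v$ ranges over this independent set, each vertex lies in at most one $N_v$. So the graph on this set that joins $v$ to the members of $N_v$ is $3$-colorable. Putting $\omega:=\sqrt{\log d}$, we obtain a set $\cF$ of $\omega d$ free vertices for which the sets $N_v\cup\{v\}$ are pairwise disjoint.

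\medskip
\noindent\textbf{Stage 2: Leaving room for all terminals.} Let $W_0$ be the union of these sets and $D:=D_{\beta/10}(W_0)$, so $|D|=O(\omega^2d)$. By Lemma~\ref{sparse}(i), only $O(\omega^2)$ vertices have $\beta d/10$ or more neighbors in $D\cup\cF$. Discard the $O(\omega^2)$ vertices $v\in\cF$ for which $N_v$ contains one of them. For each remaining $v$ and each $u\in N_v\cap D$, fix a set $M_u$ of $0.4\beta d$ neighbors of $u$ in $P$ outside $N_P(v)\cup D\cup\cF$. Put $a(u,v'):=|M_u\cap N_{v'}|$, and note that $a(u,v)=0$.

Select each remaining vertex of $\cF$ independently with probability $\rho:=4/\omega$. Say that $u\in N_v\cap D$ \emph{fails} if $v$ is selected and the sum of $a(u,v')$ over selected $v'$ is at least $0.2\beta d$. This sum has mean $o(d)$ and does not depend on whether $v$ is selected. By Chebyshev's inequality, the expected number of failures is
\[
O(\rho^2)\sum_{u,v'}a(u,v')^2/d^2 .
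\]
The terms with $a(u,v')\le d/\sqrt\omega$ add up to $O(|D|/\sqrt\omega)=O(\omega^{3/2}d)$. For each $v'$ there are only $O(\sqrt\omega)$ other terms, by Lemma~\ref{sparse}(i), and each is at most $1$. So the expected number of failures is $O(\rho^2\omega^{3/2}d)=o(d)$, while the expected number of selected vertices is $(4-o(1))d$.

Hence, in some outcome, there are $d+1$ selected vertices $v$ with no failure in $N_v$. Take them as cores, with terminal sets $N_v$. Let $W$ be the set of cores and terminals, and $B:=V(P)\sm(W\cup D)$. Each vertex of $P$ outside $D$ has at least $0.9\beta d$ neighbors in $B$, and each terminal in $D$ has at least $0.2\beta d$. Lemma~\ref{link} finishes the proof.
\end{proof}

\section{Reduction to solid graphs}\label{sec-red}
In this section we prove Lemma~\ref{decomp}. The idea of finding a well-connected part with a small boundary goes back to Mader~\cite{M72}; see also~\cite{KO1,KW}. Choose constants $K\gg1/\eta$ and $\alpha\ll\eta$, and then $\beta\ll\alpha,1/K$.

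\subsection{Pieces}
Let $R\subseteq G$ with $\de(R)\ge\alpha d$. A \emph{piece} is a set $X\subseteq V(R)$ with $|X|\ge d^2$ whose boundary $\partial:=\Gamma_R(X)$ has size at most $2s$. Let $A=A(X)$ be the graph formed by the edges of $R$ that meet $X$. It has at most $13|X|$ vertices, so $|X|=\Omega_k(\alpha^3d^3)$ by Lemma~\ref{sparse}(ii).

Let $Y$ be the vertex set of a component of $R$. If $R[Y]$ is solid, put $X:=Y$. Otherwise let $X$ be a smallest piece inside $Y$. In the second case $|X|\le|Y|/2$, since deleting some $s$ or fewer vertices of $Y$ leaves two large components, and both are pieces. We call $X$ the \emph{chosen piece} of $Y$.

The graph $A$ of a chosen piece is solid. Indeed, suppose that $X\ne Y$ and that $A-S$ has two large components, where $|S|\le s$. One of them contains at most $s$ vertices of $\partial$. Its intersection with $X$ is then a smaller piece, a contradiction.

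If $\De(A)>3d$, we \emph{clean} $A$ as follows. Let $B:=X\sm D_{\alpha/2}(\partial)$, so that $\de(A[B])\ge\alpha d/2$. Let $X_0$ consist of $D_{\alpha/2}(\partial)$ and all vertices with at least $2d$ neighbors in $B$. As $G$ has no $TK_{d+1}$, Lemma~\ref{slack} with $x=d$ gives $|X_0|=O(d)$. Delete all edges of $A$ that meet $X_0$. What remains of $A$ has maximum degree at most $3d$.

By Lemma~\ref{sparse}(iv), every vertex has $O(|X|/d^2)$ neighbors in $B$. By~\eqref{nv}, $X_0\cup\partial$ spans $O(d^{8/3})$ edges. So cleaning deletes $O(|X|d^{-1/3})$ edges. If $\De(A)\le3d$, we do not clean and we put $X_0:=\emptyset$.

\subsection{Removing pieces}
Start with $R:=G$, and repeat the following until $R$ is empty. If $R$ has a vertex of degree less than $\alpha d$, delete it. Otherwise take a component $Y$ and its chosen piece $X$, clean $A(X)$ if $\De(A(X))>3d$, and then proceed as follows.
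\begin{itemize}
\item If $|X|\le Kd^3$, or if $X=Y$ and no cleaning took place, \emph{record} $X$ together with the remaining edges of $A(X)$, and delete $X$ from $R$.
\item Otherwise, delete all edges of $R$ between $X$ and $\partial$. If $X\ne Y$, call this step a \emph{cut}.
\end{itemize}
Each step deletes a vertex or an edge, so the process ends. An edge is \emph{lost} if it leaves $R$ without being recorded.

After $X$ has been treated, it is either removed or a union of components of maximum degree at most $3d$. So the cleaned pieces are pairwise disjoint, and cleaning loses $o(n)$ edges in total.

A cut separates two sets, $X$ and $Y\sm X$, of size more than $Kd^3$. Keep a partition of $V(G)$, initially trivial, and at each cut split the class containing $Y$ into $X$ and the rest. This shows that there are at most $n/(Kd^3)$ cuts. Each loses at most $2s\cdot3d=36d^3$ edges.

Call a vertex \emph{spoiled} if it lies in the boundary of some chosen piece, or is incident with at least $d/6$ lost edges. An unspoiled vertex has degree more than $d/6$ for as long as it is in $R$. Let $M$ be the number of spoiled vertices and $t_0$ the number of recorded pieces. The number of lost edges is at most
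\begin{equation}\label{lost}
\alpha dM+36n/K+o(n)\le\alpha dM+n.
\end{equation}
Hence $M\le2s(t_0+n/d^3)+12\alpha M+12n/d$, which gives $M\le24d^2t_0+48n/d$.

Only $O(M/d^3)$ recorded pieces can have at least half of their vertices spoiled. For each of the others, $A(X)$ had average degree $\Omega_k(d)$ when $X$ was chosen, so $|X|=\Omega_k(d^3)$. Thus $t_0\le O_k(n/d^3)+O(M/d^3)$, and so $M=O_k(n/d)$. By~\eqref{lost}, at most $\eta n/2$ edges are lost.

\subsection{Splitting the recorded pieces}
If a recorded piece $X$ has more than $Kd^3$ vertices, then $A(X)$ is a solid graph on $X$ with all degrees between $\alpha d$ and $3d$. We take it as $P_i=P_i^+$.

Now let $|X|\le Kd^3$, and let $A$ be $A(X)$ before cleaning. Start with $T:=\partial\cup X_0$. While some component of $A-T$ is not $2s$-solid, add to $T$ at most $2s$ of its vertices whose removal leaves two large components in it. Each such step increases the number of large components of $A-T$.

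As long as $|T|\le d^{9/4}$, the set $D:=D_{\alpha/2}(T)$ has size $O(d^{3/2})$, and $\de(A-T-D)\ge\alpha d/2$. So each large component of $A-T$ has $\Omega_k(\alpha^3d^3)$ vertices, and there are at most $K'=O_k(K/\alpha^3)$ of them. The procedure therefore stops with $|T|=O(d^2)$ and $|D|=O(d)$.

For each component $Q$ of $A-T$ not contained in $D$, take $Q-D$ as one of the $P_i$. There are at most $K'$ of these graphs. They have minimum degree at least $\alpha d/2$, and they are solid because $|D|\le s$. Let $\Lambda_i$ be the set of vertices of $(T\cup D)\sm X_0$ with at least $\beta d$ edges of $A$ to $P_i$, and add these edges to form $P_i^+$. All edges of $P_i^+$ are recorded, so $\De(P_i^+)\le3d$.

The number of recorded edges of $A$ left uncovered is at most $O(d^{8/3})+K'|T\cup D|\beta d$. For small $\beta$ this is at most $\eta|X|/2$. Summing over the recorded pieces proves Lemma~\ref{decomp}.\qed

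\section{The case of many solid graphs}\label{sec-many}
Fix the graphs given by Lemma~\ref{decomp}, and note that $t=O(n/d^3)$. Let $G^*$ be the spanning subgraph of $G$ with edge set $\bigcup_iE(P_i^+)$. Put
\[
\exc(v):=\deg_{G^*}(v)-d+1.
\]
A \emph{hub} is a vertex lying in at least two of the graphs $P_i^+$. We say that a hub \emph{meets} $i$ if it lies in $P_i^+$. Since the $P_i$ are disjoint, the number of pairs $(h,i)$ in which $h$ is a hub meeting $i$ is at most $2\sum_i|\Lambda_i|=O(n/d)$.

\begin{lemma}\label{many}
The sum of $\exc(h)_+$ over all hubs $h$ is at most $\eta n$.
\end{lemma}

Suppose that this is false. In the rest of the section we find a $TK_{d+1}$, contradicting the hypothesis of Lemma~\ref{decomp}.

\subsection{Finding an expanding subfamily}
For $v\in V(P_i^+)$ let $N_i(v):=N_{P_i^+}(v)\cap V(P_i)$, and for other $v$ let $N_i(v):=\emptyset$. The nonempty sets $N_i(v)$ have size between $\beta d$ and $3d$, and each vertex lies in at most $3d$ of them.

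Let $\gamma>0$ be a small constant. For a hub $h$, the sum $\sum_i|N_i(h)|$ counts all its edges in $G^*$, except those going to $\Lambda_i$ when $h\in V(P_i)$. For each $i$, only $O(d)$ vertices have $\gamma d$ or more neighbors in $\Lambda_i$. As there are $O(n/d)$ hubs, choosing $\gamma$ small gives
\[
\sum_h\Big(\sum_i|N_i(h)|-(1+3\gamma)d\Big)_+\ge\eta n/2.
\]

Select each hub independently with probability $\gamma/4$. Then deselect all members of each set $N_i(v)$ in which more than a $\gamma/2$ fraction was selected. By Chernoff's inequality, each hub remains selected with probability at least $\gamma/4-3de^{-\Omega(d)}\ge\gamma/8$. So we can fix an outcome $\cL$ that carries at least a $\gamma/8$ fraction of the last sum.

Put $B_i:=V(P_i)\sm\cL$ and $\mu_i(v):=|N_i(v)\cap B_i|$. Then $\mu_i(v)\ge(1-\gamma/2)|N_i(v)|$, so every vertex of $P_i^+$ has at least $\beta d/2$ neighbors in $B_i$. Let $w_i$ be $d^2$ plus the number of hubs in $\cL$ that meet $i$. For $J\subseteq[t]$, define
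\[
w(J):=\sum_{i\in J}w_i,\qquad f(J):=\sum_{h\in\cL}\Big(\sum_{i\in J}\mu_i(h)-(1+2\gamma)d\Big)_+.
\]
We have $f([t])=\Omega(n)$ and $w([t])=O(n/d)$. So $f([t])\ge cd\,w([t])$ for some constant $c>0$.

We now imitate the proof of Theorem~\ref{ks}. For $x\ge d^2$, put
\[
\lambda(x):=\log_2(2x/d^2),\qquad\varphi(x):=cdx\Big(1-\frac1{2\lambda(x)}\Big).
\]
Let $I\subseteq[t]$ be a minimal nonempty set with $f(I)\ge\varphi(w(I))$, and write $w:=w(I)$. A hub \emph{crosses} $J\subseteq I$ if it meets both an element of $J$ and an element of $I\sm J$.

\begin{claim}\label{cross}
Let $J\subseteq I$ and $a:=w(J)$.
\begin{enumerate}[\rm(i)]
\item If $0<a\le w/2$, then at least $ca/(8\lambda(a)^2)$ hubs of $\cL$ cross $J$.
\item If $a\le cw/12$, then at least $cd^2/12$ hubs $h\in\cL$ satisfy $\sum_{i\in I\sm J}\mu_i(h)>(1+2\gamma)d$.
\end{enumerate}
\end{claim}
\begin{proof}
For (i), the minimality of $I$ gives
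\[
f(I)-f(J)-f(I\sm J)\ge\varphi(w)-\varphi(a)-\varphi(w-a)\ge cda\Big(\frac1{2\lambda(a)}-\frac1{2\lambda(2a)}\Big)\ge\frac{cda}{4\lambda(a)^2}.
\]
Only crossing hubs contribute to the left side, each at most $2d$. For (ii), we have $f(I\sm J)\ge cdw/2-3da\ge cdw/4$, and each hub contributes at most $3d|I|\le3w/d$.
\end{proof}

\subsection{Choosing core vertices}
Let $K$ now be a new constant, large in terms of $c$. We choose $2d$ candidates $v\in\cL$ one at a time. Each gets a set $T_v\subseteq\bigcup_{i\in I}B_i$ of between $(1+\gamma/2)d$ and $2d$ of its neighbors, and these sets will be disjoint. Let $T$ be the union of the sets chosen so far, so $|T|\le4d^2$. By Lemma~\ref{sparse}(i), at each step only $O(d)$ vertices have $\gamma d/(2K)$ or more neighbors in $T$. We always choose a new candidate outside this exceptional set.

\medskip
\noindent\textbf{Case 1: $w\le Kd^2$.} Here $|I|\le K$. Apply Claim~\ref{cross}(ii) with $J=\emptyset$, and round each $\mu_i(h)$ down to a multiple of $\gamma d/K$. By the pigeonhole principle, there are numbers $m_i\ge0$ with $\sum_{i\in I}m_i=(1+\gamma)d$ such that $\Omega(d^2)$ hubs of $\cL$ satisfy $\mu_i(h)\ge m_i$ for all $i\in I$. Choose the candidates among these, with $|T_v\cap B_i|=(m_i-\gamma d/(2K))_+$.

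\medskip
\noindent\textbf{Case 2: $w>Kd^2$.} Put $\rho:=48d^2/(cw)$. At each step let $J$ be the set of $i\in I$ with $|T\cap B_i|\ge\rho w_i$. Then $w(J)\le cw/12$. Choose the next candidate by Claim~\ref{cross}(ii), with $T_v\subseteq\bigcup_{i\in I\sm J}B_i$. At the end, every $i\in I$ satisfies
\begin{equation}\label{load}
|T\cap B_i|\le\rho w_i+2d\le\sigma w_i,\qquad\text{where }\sigma:=\rho+2/d\le1.
\end{equation}

In both cases let $D:=D_{\beta/4}(T)$ and $B_i':=B_i\sm(T\cup D)$. Then $|D|=O(d)$, and
\begin{equation}\label{room}
\text{every vertex of $P_i^+$ outside $D$ has at least $\beta d/4$ neighbors in $B_i'$.}
\end{equation}
Take as cores $d+1$ candidates with $|T_v\cap D|\le\sqrt d$. Give each of them $d$ terminals in $T_v\sm D$, and let $Z$ be the set of all terminals.

In Case~2 the choice and the pairing of the terminals are arbitrary. In Case~1, split $E(K_{d+1})$ into $d+1$ matchings, and assign at most $(m_i-\gamma d/(2K)-\sqrt d)_+$ of them to each $i\in I$. These bounds add up to more than $d+1+K$, so this is possible. We can then choose the terminals so that the two members of each pair lie in the same $B_i$.

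\subsection{Connecting core vertices}
A \emph{connector} is a hub of $\cL\sm D$ that meets an element of $I$ and is not a core. For $i\in I$, let $Q_i$ consist of the terminals in $B_i$, the connectors meeting $i$, and $w_i$ new dummy vertices. Let $F$ be the union of the complete graphs on the sets $Q_i$.

\begin{claim}
If the pairs of terminals can be joined by disjoint paths in $F$, then $G$ contains a $TK_{d+1}$.
\end{claim}
\begin{proof}
We may take the paths to be induced. Then they avoid the dummy vertices, and each has at most two vertices in any $Q_i$. Assign each edge of each path to an index $i$ for which $Q_i$ contains it. The edges assigned to $i$ form a matching.

Let $W_i$ consist of the cores, the terminals, and the connectors on our paths that meet $i$. Then $|W_i|\le3d^2$ and $W_i\cap B_i'=\emptyset$. By~\eqref{room} and Lemma~\ref{link}, the matching can be replaced by disjoint paths of $G$ with interiors in $V(P_i)\sm W_i$. The $P_i$ are disjoint, and every connector in $V(P_i)$ meets $i$. So these paths combine into a $TK_{d+1}$.
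\end{proof}

In Case~1 each pair of terminals is an edge of $F$, and we are done. Assume Case~2. Only $O(d)$ hubs are cores or lie in $D$, so Claim~\ref{cross}(i) shows that
\begin{equation}\label{conn}
\text{at least }\frac{ca}{16\lambda(a)^2}\text{ connectors cross $J$ whenever }0<a=w(J)\le w/2.
\end{equation}

\noindent\textbf{Case 2a: $w\le d^{10}$.} Put $\lambda:=\lambda(w)$, $\xi:=c/(16\lambda^2)$ and $L:=\lambda^4$. Note that $\log_2K\le\lambda=O(\log d)$. We apply Theorem~\ref{haxell} to the interiors of paths whose internal vertices are connectors.

Take $p$ pairs of terminals, and delete a set $S$ of at most $2Lp$ connectors. As $p\le d^2$ and $K$ is large, $|S|\le\xi w/8$. Let $J\subseteq I$ be a maximal set, possibly empty, such that $w(J)\le w/2$ and at most $\xi w(J)/2$ remaining connectors cross $J$. By~\eqref{conn}, $w(J)\le2|S|/\xi\le w/4$. By~\eqref{load}, the number of terminals in $\bigcup_{i\in J}B_i$ is at most
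\[
\sigma w(J)\le4\sigma Lp/\xi=O\big(\lambda^6(2^{-\lambda}+1/d)\big)p<p.
\]
So one of the $p$ pairs has its terminals in $B_i$ and $B_{i'}$ with $i,i'\in I\sm J$.

Suppose that $\emptyset\ne J'\subseteq I\sm J$ and $w(J')\le w/4$. By the maximality of $J$, at least $\xi w(J')/2$ remaining connectors meet both $J'$ and $I\sm(J\cup J')$. If instead $J'\subseteq I$ and $w/4<w(J')\le w/2$, then at least $\xi w(J')-|S|\ge\xi w(J')/2$ remaining connectors cross $J'$. An index $j$ is met by at most $w_j$ connectors. So in both situations the new indices reached through these connectors have total weight at least $\xi w(J')/2$.

Starting from $i$ or from $i'$, we therefore reach indices of total weight more than $w/2$ in $O(\lambda/\xi)$ steps. Hence the pair is joined by a path through $O(\lambda^3)\le L$ connectors outside $S$, as required.

\medskip
\noindent\textbf{Case 2b: $w>d^{10}$.} We apply Lemma~\ref{huge} with $H=F$. We have $w_i\le|Q_i|\le3w_i$ and $w\le|F|\le3w$. Given a separation $(V_1,V_2)$ of $F$, let $J:=\{i\in I:Q_i\not\subseteq V_2\}$. Then $Q_i\subseteq V_1$ for all $i\in J$. Hence every connector crossing $J$ lies in $V_1\cap V_2$, and
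\[
|V_1\sm V_2|\le3w(J),\qquad|V_2\sm V_1|\le3w(I\sm J).
\]
Together with~\eqref{conn}, this gives condition (a).

Suppose that the separation violates (b). Then $J\ne\emptyset$, as otherwise $Z\subseteq V_1\cap V_2$. The order is less than $2d^2$, so~\eqref{conn} gives $\min\{w(J),w(I\sm J)\}=O(d^2)$. As $w(I\sm J)\ge d^3/6$, we get $w(J)=O(d^2)$. By~\eqref{conn} again, $V_1\cap V_2$ contains $\Omega(w(J))$ connectors. It also contains $Z\cap V_2$, while $|Z\sm V_2|\le\sigma w(J)=O(w(J)/d)$. Thus $|V_1\cap V_2|\ge|Z|$, a contradiction.

So $Z$ is linked in $F$, and Lemma~\ref{many} is proved.\qed

\section{Proof of Theorem~\ref{main}}\label{sec-proof}
Suppose that $G$ is a counterexample. We may assume $\de(G)\ge d/3$, since in (i) and (ii) deleting a vertex of smaller degree does not lower the average degree. Put $n:=|G|$, and choose constants $\beta\ll\eta\ll\theta\ll\ep,1/k$. Apply Lemma~\ref{decomp}, and keep the notation of Section~\ref{sec-many}. Degrees and neighborhoods now refer to $G^*$.

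We have $\de(P_i^+)\ge\beta d$ and $\sum_i|P_i^+|\le2n$. Moreover $P_i^+$ is solid. Indeed, if $|S|\le s$, then each large component of $P_i^+-S$ contains a vertex of $P_i$ outside $D_{\beta/2}(S)$. Such a vertex lies in the unique large component of $P_i-S$.

A vertex that is not a hub has all its edges in a single $P_i^+$, and the words \emph{free} and \emph{idle} will refer to that graph. Apply Lemma~\ref{slack} to $P_i^+$ with $x=d,d/2,d/4,\dots$. For a large constant $x_0$, it shows that the non-hubs of $P_i^+$ with degree at least $d+x_0$ have total excess $\sum\exc(v)=O(d^3/x_0)\le\eta|P_i^+|$. By Lemma~\ref{exact}, at most $\eta|P_i^+|/x_0$ vertices of $P_i^+$ are free.

Call $v$ \emph{stuck} if it is not a hub, is not free, and has $d\le\deg(v)<d+x_0$. With Lemma~\ref{many}, the last two bounds give
\begin{equation}\label{stuck}
\sum_{v\text{ not stuck}}\exc(v)_+\le5\eta n.
\end{equation}
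A stuck vertex $v$ has at least $\exc(v)\ge1$ idle neighbors. Each of them has more than $\beta d/2$ common neighbors with $v$ in $P_i^+$.

\medskip
\noindent\textbf{Proof of (ii).} Since $G$ is triangle-free, no vertex is stuck. But $\sum_v\exc(v)\ge(\ep-2\eta)n$, which contradicts~\eqref{stuck}.

\medskip
For (i) and (iii) we must count the stuck vertices. Call a non-hub \emph{low} if its degree is at most $(1-\theta)d$, and let $\ell$ be the number of low vertices. Let $\cT$ be the set of stuck vertices with no idle neighbor that is a hub or is low. By Lemma~\ref{sparse}(i) with $Y=N_{P_i^+}(u)$, a vertex $u$ is idle for $O(1)$ vertices in each $P_i^+$ containing it. So $O(n/d+\ell)$ stuck vertices lie outside $\cT$, and
\begin{equation}\label{outside}
\sum_{v\notin\cT}\exc(v)_+\le6\eta n+O(\ell).
\end{equation}

\begin{claim}\label{half}
Each $v\in\cT$ has $\exc(v)\le k-2$, and $|\cT|\le(\frac12+O_k(\theta))n$.
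\end{claim}
\begin{proof}
An idle neighbor $u$ of $v\in\cT$ has at least $(1-2\theta)d$ common neighbors with $v$. So $|N(v)\sm N(u)|\le3\theta d$. If $v$ had $k-1$ idle neighbors, then they and $v$ would have $k$ common neighbors, giving $K_{k,k}\supseteq C_{2k}$. This proves the first statement.

Fix an idle neighbor $v^*$ of each $v\in\cT$. Then $\deg(v^*)\le3d$, and $v$ has at least $d/2$ neighbors in $N(v^*)$. By Lemma~\ref{sparse}(i), the map $v\mapsto v^*$ is at most $\kappa$-to-one, where $\kappa$ depends only on $k$.

Call an edge $vu$ of $G^*[\cT]$ \emph{bad at $v$} if $u$ or $u^*$ lies in $N(v)\sm N(v^*)$. At most $3\theta(1+\kappa)d$ edges are bad at $v$. Call an edge \emph{good} if it is bad at neither end. If $vu$ is good, then $v\in N(u^*)$, because it is not bad at $u$. Then $u^*\in N(v^*)$, because it is not bad at $v$.

Suppose that the good edges contain a subgraph of minimum degree more than $2k(1+\kappa)$. Then we can greedily find a path $v_1\dots v_k$ of good edges with $v_1,v_1^*,\dots,v_k,v_k^*$ all distinct. But then $v_1\dots v_kv_k^*\dots v_1^*v_1$ is a $C_{2k}$. So there are $O_k(n)$ good edges, and $\cT$ spans $O_k(\theta dn)$ edges. By~\eqref{outside},
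\[
d|\cT|\le2e(G^*[\cT])+\sum_{v\notin\cT}\deg(v)\le O_k(\theta dn)+d(n-|\cT|)+O(n),
\]
and the second statement follows.
\end{proof}

\noindent\textbf{Proof of (i).} By assumption, $\sum_v\exc(v)\ge(\frac k2-1+\ep-2\eta)n$. On the other hand, \eqref{outside} and Claim~\ref{half} give
\[
\sum_v\exc(v)\le(k-2)|\cT|+6\eta n+O(\ell)-(\theta d-1)\ell\le\Big(\frac k2-1+O_k(\theta)\Big)n,
\]
a contradiction.

\medskip
\noindent\textbf{Proof of (iii).} Each low vertex is incident with at least $\theta d$ edges outside $G^*$, so $\ell=o(n)$. All but $2\eta n$ vertices keep all their edges in $G^*$, and so have $\exc(v)\ge1$. By~\eqref{outside}, at most $7\eta n$ of these lie outside $\cT$. Hence $|\cT|\ge(1-9\eta)n$, which contradicts Claim~\ref{half}.\qed

\section{Concluding Remarks}\label{sec-cm}
A $(d-1)$-regular graph of large girth has no $TK_{d+1}$. So the degree bounds in Theorem~\ref{main}(ii),~(iii) and in Corollary~\ref{girth} cannot be lowered.

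For part (i), let $k-1$ divide $d-1$. Take a $(d-1)$-regular bipartite graph of girth more than $2k$, with parts $A$ and $B$. Split each vertex of $B$ into $k-1$ vertices of equal degree. Then replace each $a\in A$ by a $K_{k-1}$, completely joined to the neighbors of $a$. Half of the vertices now have degree $d-1$ and half have degree $d+k-3$, so the average degree is $d-2+k/2$.

A cycle of length $2k$ in this graph would project onto a tree. Having no cut vertex, it would meet only one of the cliques. But such a cycle has length at most $2(k-1)$, so the graph is $C_{2k}$-free. All cores of a $TK_{d+1}$ would lie in the cliques, and not all in the same one. Vertices in different cliques are separated by $d-1$ vertices, so there is no $TK_{d+1}$. Thus $\ep$ cannot be removed from Theorem~\ref{mainc6} or from Theorem~\ref{main}(i).

To see that Corollary~\ref{girth} fails for girth $6$, take the point--line incidence graph of an affine plane of odd order $q$, and let $d=q+1$. Its average degree is $q+\frac q{2q+1}\ge d-1+\frac37$. Lines have degree $d-1$. So the $q+2$ cores of a $TK_{d+1}$ would be points, each using all of its edges, and no line could contain three of them. The parity argument of Bose~\cite{Bo} rules this out. Each of the $q+1$ lines through a core must contain exactly one other core, so a parallel class splits the cores into pairs. But $q+2$ is odd.

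The same example shows that parts (i) and (ii) of Theorem~\ref{main} are false for $k=2$. Our proof does not decide whether part (iii) holds for $k=2$, because it needs subgraphs of average degree $\Omega(d)$ to have far more than $d^2$ vertices. We also do not know whether every $C_4$-free graph of average degree $d$ contains a $TK_\ell$ with $\ell=(1-o(1))d$.

\end{document}
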